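\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\e{\mathbf{e}}
\newcommand\ep{\varepsilon}
\newcommand\Mon{\mathrm{Mon}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Solutions, monodromy and irreducibility of the Fuchsian system $Z_3(A)$ of rank 8 in 3 variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fuchsian system $Z_3(A)$ of Ebisu, Haraoka, Kaneko, Ochiai, Sasaki and Yoshida is characterized by its rank within an infinite-dimensional family of systems. For generic parameters, eight independent solutions are given as series and as integrals, and generators of the monodromy group are computed. The parameters for which the system is irreducible are determined, and so are those for which its differential Galois group contains $Sp_8$. These two criteria hold with no genericity assumption.
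\end{abstract}

\tableofcontents

\section*{Introduction}
For $\{i,j,k\}=\{1,2,3\}$ and $A=(A_0,A_1,A_2,A_3)\in\C^4$, put $\partial_i=\partial/\partial t_i$, $\ell_i=t_j\partial_j+t_k\partial_k$ and
$$E_i=(1-t_j^2)\partial_j^2+2(t_i-t_jt_k)\partial_j\partial_k+(1-t_k^2)\partial_k^2+(2A_0-3)\ell_i+A_i^2-(A_0-1)^2 .$$
These three operators generate the system $Z_3(A)$. It is singular along $t_i=\pm1$ and along
$$D:=1-t_1^2-t_2^2-t_3^2+2t_1t_2t_3=0 .$$
Ebisu, Haraoka, Kaneko, Ochiai, Sasaki and Yoshida \cite{EHKOSY} introduced it in search of a less reducible relative of a one-parameter system of Zagier. Their Theorem 1.1 says that, in a family with 12 parameters, the $Z_3(A)$ are exactly the members of rank 8. They prove it by computing an $8\times8$ integrability condition, since no local solutions were available. They do not decide when $Z_3(A)$ is irreducible, and they leave series solutions and integral representations as problems.

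\smallskip
In Part I, we extend their theorem to operators with arbitrary affine-linear first-order coefficients and arbitrary rational zeroth-order terms (Theorem \ref{char}). We then solve $Z_3(A)$ at a point at infinity (Theorem \ref{series}, Corollary \ref{integral}). The starting point is a formal Fourier transformation, which turns $Z_3(A)$ into the system of Humbert's confluent series in three variables.

In Part II, we compute the monodromy (Theorem \ref{mono}) and obtain our main results, Theorems \ref{irred} and \ref{galois}. Call $A$ {\it resonant} if one of the numbers
$$A_{\ep_0\ep_1\ep_2\ep_3}:=\tfrac12(1+\ep_0A_0+\ep_1A_1+\ep_2A_2+\ep_3A_3),\qquad \ep_i=\pm,$$
is an integer, and call the elements of $\frac12+\Z$ {\it half-integers}. For every $A\in\C^4$:
\begin{itemize}
\item {\it $Z_3(A)$ is irreducible if and only if $A$ is non-resonant and at most one of $A_1,A_2,A_3$ is a half-integer.}
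\item {\it Its differential Galois group contains $Sp_8$ if and only if $A$ is non-resonant and at most one of $A_0,A_1,A_2,A_3$ is a half-integer. The group is then $Sp_8$ up to scalars.}
\end{itemize}

For $A_0=2-d/2$, the $E_i$ are, up to additive constants, the three Laplacians acting on $O(d)$-invariant functions of three points on a sphere. In this form they go back to Ibukiyama and Zagier \cite{IZ}, who studied the polynomial solutions. For $A_0=0$ these are the genus two Schur polynomials of \cite{ASY}. Shift operators and reducibility conditions for the Dotsenko-Fateev equation and related ordinary equations were found in \cite{HOSY}; our use of shift operators is of the same kind. Appell's $F_4$, which we meet as a boundary value, also appears in the bulk-bulk-boundary conformal blocks of anti-de Sitter space \cite{DL}. We know of no earlier determination of the monodromy or of the irreducibility of $Z_3(A)$ itself.

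\part{The system $Z_3(A)$ and its local solutions}
In \S1, we characterize $Z_3(A)$ by its rank.\par\noindent
In \S2, shift operators are given.\par\noindent
In \S3, local solutions are constructed.\par\noindent
\S4 relates them to Appell's $F_4$.

\section{A characterization of $Z_3(A)$}
Write the second-order part of $E_i$ as $\sum_{a,b}g_i^{ab}\partial_a\partial_b$ with $g_i$ symmetric.

\begin{thm}\label{char}
Let $v_1,v_2,v_3$ be vector fields whose coefficients are polynomials of degree at most $1$, and let $w_1,w_2,w_3$ be rational functions. The system generated by
$$E_i'=\sum_{a,b}g_i^{ab}\partial_a\partial_b+v_i+w_i\qquad(i=1,2,3)$$
has rank $8$ if and only if there are $A\in\C^4$ and $s\in\C$ such that $E_i'=D^s\circ E_i\circ D^{-s}$ for all $i$. If the $w_i$ are constants, one can take $s=0$.
\end{thm}

Theorem 1.1 of \cite{EHKOSY} is the case where $v_i=\sum_a a_{ia}t_a\partial_a$ and the $w_i$ are constants. The proof is given in \S\ref{proofchar}.

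\subsection{Another expression of the operators $E_i$}
We work in the Weyl algebra with $\partial_1,\partial_2,\partial_3$ inverted. Put $\theta_i=t_i\partial_i$ and
$$z_i=-\tfrac12\partial_j\partial_k\partial_i^{-1},\quad L_i=A_0-1-\ell_i,\quad M_i=L_i+2z_i,\quad N=M_1+M_2+M_3+1-A_0 .$$
We have $[L_i,z_i]=2z_i$ and $[L_j,z_i]=0$. Hence
\begin{equation}\label{comm}
[M_i,M_j]=[M_j,z_i]=0,\qquad [M_i,z_i]=[N,z_i]=2z_i .
\end{equation}

\begin{lmm}\label{key}
$E_i=A_i^2-M_i^2+2z_iN$, and $E_1,E_2,E_3$ commute.
\end{lmm}
\begin{proof}
Collecting the Euler operators gives
\begin{equation}\label{euler}
E_i=\partial_j^2+\partial_k^2+2t_i\partial_j\partial_k-L_i^2+A_i^2 .
\end{equation}
Since $M_i^2=L_i^2+4z_i(L_i+1)+4z_i^2$ and $L_j+L_k-L_i=A_0-1-2\theta_i$, we get
$$-M_i^2+2z_iN=-L_i^2-4z_i(\theta_i+1)+4z_i(z_j+z_k).$$
Here $-4z_i(\theta_i+1)=-4\theta_iz_i=2t_i\partial_j\partial_k$ and $4z_iz_j=\partial_k^2$, which proves the formula. By \eqref{comm}, $M_j$ commutes with $z_iN$, and $z_iNz_jN=z_iz_j(N+2)N$ is symmetric in $i,j$. So the $E_i$ commute.
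\end{proof}

\subsection{The rank of $Z_3(A)$}
Let $\Omega=\{t\in\C^3: D\prod_i(1-t_i^2)\ne0\}$. Let $V(A)$ be the space of germs of solutions at a base point of $\Omega$, and $\Mon(A)\subset GL(V(A))$ the monodromy group. The symbol of $E_i$ is
$$\sigma_i=-\ell_i^2+2t_i\xi_j\xi_k+\xi_j^2+\xi_k^2 ,$$
where a vector field and its symbol are denoted by the same letter.

\begin{prp}\label{rank}
$(1)$ For every $A$, the system $Z_3(A)$ is an integrable connection of rank $8$ on $\Omega$. Its monodromy matrices can be taken holomorphic in $A\in\C^4$.

$(2)$ A non-zero operator of order at most $2$, with holomorphic coefficients and containing none of $\partial_1^2,\partial_2^2,\partial_3^2$, does not annihilate $V(A)$.
\end{prp}
\begin{proof}
Fix $t\in\Omega$. On a space with basis $n_1,n_2,n_3$ consider the symmetric form $n_i\cdot n_i=1-t_i^2$, $n_j\cdot n_k=t_jt_k-t_i$. Its determinant is $D^2\neq0$, and $\sigma_i$ is the square of the vector $\xi_jn_j-\xi_kn_k$. With $(i,j,k)$ in cyclic order, these three vectors add up to zero. If all $\sigma_i$ vanish, they therefore span an isotropic subspace, and so are proportional. This forces $\xi_1\xi_2=\xi_2\xi_3=\xi_3\xi_1=0$, and then $\xi=0$ because $t_i^2\ne1$.

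Let $\mathcal O$ be the ring of regular functions of $(A,t)\in\C^4\times\Omega$. By the above, $\sigma_1,\sigma_2,\sigma_3$ is a regular sequence in $\mathcal O[\xi]$, and the quotient is locally free of rank $2^3$ over $\mathcal O$. The syzygies of a regular sequence are generated by the Koszul ones, and these lift to $E_iE_j-E_jE_i=0$. Hence the graded ideal of the left ideal $\langle E_1,E_2,E_3\rangle$ is $(\sigma_1,\sigma_2,\sigma_3)$. So we have a connection of rank 8 depending algebraically on $A$. The values of eight fixed derivatives at the base point identify all the $V(A)$ with $\C^8$, and (1) follows.

An operator of order at most 2 annihilating $V(A)$ lies in the ideal, so it equals $\sum c_iE_i$ with functions $c_i$. Its coefficient of $\partial_i^2$ is $(c_j+c_k)(1-t_i^2)$. This gives (2).
\end{proof}

\subsection{Addition by a power of $D$}
Put
$$\nabla_iw=\sum_{a,b} g_i^{ab}(\partial_aw)\partial_b,\qquad E_i^0=\sum_{a,b}\partial_a\circ g_i^{ab}\partial_b,\qquad u_i=\frac{1-t_i^2}{D}.$$
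The operator $E_i^0$ is $E_i$ for $A=(0,1,1,1)$. Direct differentiation gives
\begin{equation}\label{grad}
\nabla_i\log D=-2\ell_i,\qquad \ell_i\log D=2-2u_i,\qquad \nabla_ju_i=\frac{2(t_k-t_it_j)}D\,\partial_k=\nabla_iu_j .
\end{equation}
By the first identity, $E_i=\sum D^{A_0}\partial_a\circ D^{-A_0}g_i^{ab}\partial_b+A_i^2-(A_0-1)^2$. Using also the second, we obtain
\begin{equation}\label{normal}
D^{-A_0/2}\circ E_i\circ D^{A_0/2}=E_i^0+A_i^2-1-A_0^2u_i .
\end{equation}

\begin{rmk}[Symmetry]\label{sym}
$Z_3(A)$ is unchanged by $A_i\to-A_i$ $(i=1,2,3)$ and by simultaneous permutations of the $t_i$ and the $A_i$. By \eqref{normal} we also have $V(-A_0,A_1,A_2,A_3)=D^{-A_0}V(A)$.
\end{rmk}

\subsection{Proof of Theorem \ref{char}}\label{proofchar}
The ``if'' part follows from Proposition \ref{rank}. Conversely, assume the rank is 8. Changing $v_i$ by $3\ell_i$, write $E_i'=E_i^0+v_i+w_i$. The graded ideal of the system in $\C(t)[\xi]$ contains $(\sigma_1,\sigma_2,\sigma_3)$ and has the same codimension, so the two ideals are equal. Since the $E_i^0$ commute, $[E_i',E_j']$ has order at most 2, and
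\begin{equation}\label{poisson}
\{\sigma_i,v_j\}-\{\sigma_j,v_i\}=c_1\sigma_1+c_2\sigma_2+c_3\sigma_3,\qquad c_a\in\C(t),
\end{equation}
where the $c_a$ depend on $i,j$. The coefficients on the left are polynomials of degree at most 2. Comparing the coefficients of $\xi_2\xi_3$ shows that $c_1(t_1-t_2t_3)$ is such a polynomial. Comparing those of the squares $\xi_a^2$ shows that $c_1\prod_a(1-t_a^2)$ is a polynomial. So $c_1$ is constant, and likewise $c_2$ and $c_3$.

Grade by $\Z^3$, giving $t_a$ the $a$-th unit vector as weight and $\xi_a$ its negative. For a monomial $\mu$ write $\{\ell_i,\mu\}=m_i\mu$. Take $\mu=t_a\xi_b$ with $a\ne b$, and let $b_i$ be its coefficient in $v_i$. The part of \eqref{poisson} having the weight of $\mu$ reads
$$(m_ib_j\ell_i-m_jb_i\ell_j)\mu=0 .$$
Thus $m_ib_j=0$ for all $i\neq j$. Two of $m_1,m_2,m_3$ are non-zero, so all $b_j$ vanish. With these monomials excluded, the same argument applies to $\mu=\xi_b$.

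Hence $v_i=\sum_ab_{ia}\ell_a$ with constants $b_{ia}$. The part of weight zero of \eqref{poisson} gives $c_a=0$. For $(i,j)=(1,2)$ the equation becomes
$$2b_{21}t_1\xi_2\xi_3+(b_{21}+b_{23})\xi_2^2+(b_{21}+b_{22})\xi_3^2
=2b_{12}t_2\xi_1\xi_3+(b_{12}+b_{13})\xi_1^2+(b_{12}+b_{11})\xi_3^2 .$$
This and its permutations give $v_i=b\ell_i$ with a single constant $b$. If the $w_i$ are constants, we are done.

In general, conjugating by a power of $D$, we may assume $v_i=0$. Then $[E_i',E_j']$ has order at most 1 and lies in the ideal, so it vanishes. This gives $\nabla_iw_j=\nabla_jw_i$. As $\nabla_iw_j$ has no $\partial_i$-component, the two independent vector fields $\nabla_jt_i$ and $\nabla_kt_i$ annihilate $w_i$. They also annihilate $u_i$, by \eqref{grad}. So locally $w_i=\phi_i(u_i)$, and \eqref{grad} gives $\phi_i'(u_i)=\phi_j'(u_j)$. Since $u_i$ and $u_j$ are functionally independent, $w_i=\alpha_i+cu_i$ with constants $\alpha_i$ and $c$. Comparison with \eqref{normal} finishes the proof. \qed

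\section{Shift operators of $Z_3(A)$}
Put
$$S_i^\pm=-\partial_i(M_i\pm A_i)=\partial_j\partial_k+(\ell_i+1-A_0\mp A_i)\partial_i .$$

\begin{prp}\label{shift}
Let $A'$ be obtained from $A$ by $(A_0,A_i)\to(A_0-1,A_i\mp1)$. Then $S_i^\pm$ defines a non-zero map $V(A)\to V(A')$ commuting with the monodromy.
\end{prp}
\begin{proof}
By symmetry it suffices to treat $S_1^+$. Denote by a prime the operators with parameter $A'$. Then $M_1'\partial_1=\partial_1(M_1-1)$, $N'\partial_1=\partial_1N$, and $M_j'\partial_1=\partial_1M_j$ for $j=2,3$. Since $M_1$ commutes with $E_2$ and $E_3$, Lemma \ref{key} gives $E_j'S_1^+=S_1^+E_j$ for $j=2,3$. It also gives
$$E_1'S_1^+=-\partial_1\{(A_1-M_1)(A_1+M_1-2)+2z_1N\}(M_1+A_1)=-\partial_1(M_1+A_1-2)E_1,$$
which is $(S_1^++2\partial_1)E_1$. The map is non-zero by Proposition \ref{rank} (2).
\end{proof}

A non-zero map between two representations of the same dimension is bijective as soon as one of them is irreducible. Hence:

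\begin{cor}\label{lattice}
Let $A'-A\in\Z^4$ have even coordinate sum. If $V(A)$ is irreducible, then $V(A')\cong V(A)$.
\end{cor}

\section{Local solutions of $Z_3(A)$ at infinity}
We use the variables and exponents
$$x_i=-\frac{t_i}{2t_jt_k},\qquad \rho_i=\frac{1-A_0+A_i}2,\qquad \nu_i=\rho_i-\rho_j-\rho_k .$$
Then $t_i^{-2}=4x_jx_k$. The monomial $t^\nu$ is a constant multiple of $x^\rho$, and $L_it^\nu=A_it^\nu$. Note that $-\nu_3=A_{-++-}$ and $A_0-\nu_3=A_{+++-}$.

For $n\in\Z_{\ge0}^r$ put $|n|=n_1+\dots+n_r$, and write $\Sigma z=z_1+\dots+z_r$. Put $(a)_m=\Gamma(a+m)/\Gamma(a)$ for $m\in\Z$. For $c_i\notin\Z$, Humbert's series
$$\Psi(\alpha;c;z)=\sum_n\frac{(\alpha)_{|n|}}{\prod_i(c_i)_{n_i}n_i!}\,z^n$$
is the unique power series with constant term 1 annihilated by
\begin{equation}\label{humbert}
\delta_i(\delta_i+c_i-1)-z_i(\delta_1+\dots+\delta_r+\alpha),\qquad\delta_i=z_i\partial/\partial z_i\quad(1\le i\le r).
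\end{equation}

\subsection{Series solutions}
\begin{thm}\label{series}
Assume $A_i,\nu_i\notin\Z$ for $i=1,2,3$. Put $c=(1+A_1,1+A_2,1+A_3)$ and define $C_n$ by $\sum C_nz^n=e^{-\Sigma z}\,\Psi(A_{-+++};c;z)$. Then
$$f(A;x)=x^\rho\sum_{n\in\Z_{\ge0}^3}\frac{C_n\,x^n}{(1+\nu_1)_{n_1-n_2-n_3}(1+\nu_2)_{n_2-n_3-n_1}(1+\nu_3)_{n_3-n_1-n_2}}$$
converges near $x=0$ and solves $Z_3(A)$.
\end{thm}
\begin{proof}
Since $\nu_i\notin\Z$, the $\partial_i$ act bijectively on formal series with exponents in $\nu+\Z^3$. With $m_i=n_i-n_j-n_k$, the operators $z_i$ satisfy
$$z^nt^\nu=\frac{x^nt^\nu}{\prod_i(1+\nu_i)_{m_i}}.$$
So $f$ is a constant multiple of $e^{-\Sigma z}\psi(z)t^\nu$ with $\psi=\Psi(A_{-+++};c;z)$. On an expression of this form, with $\psi$ any power series, $M_i$ acts by $\psi\mapsto(2\delta_i+A_i)\psi$. By Lemma \ref{key}, $E_i$ then acts on $\psi$ as $-4$ times the operator \eqref{humbert} with $\alpha=A_{-+++}$. Thus $f$ is a formal solution.

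Write $\lesssim$ for an inequality of absolute values up to a factor $K^{|n|+1}$ with $K$ constant. The coefficients of $\Psi$ and of $e^{-\Sigma z}$ are $\lesssim1/|n|!$, hence so is $C_n$. Since $|m_i|\le|n|$ and $\sum m_i=-|n|$, we have
$$\frac1{\prod_i(1+\nu_i)_{m_i}}\lesssim\frac{\prod_{m_i<0}|m_i|!}{\prod_{m_i>0}m_i!}\lesssim|n|!\,.$$
So the series converges.
\end{proof}

Call $A$ {\it generic} if it is non-resonant and $2A_1,2A_2,2A_3\notin\Z$. For generic $A$, the eight solutions
$$f_\ep=f(A_0,\ep_1A_1,\ep_2A_2,\ep_3A_3;x),\qquad\ep\in\{\pm\}^3,$$
have distinct exponents modulo $\Z^3$. Hence they form a basis of $V(A)$.

\subsection{An integral representation}
Let $F_C(\alpha,\beta;c;y)$ be Lauricella's series, obtained from $\Psi(\alpha;c;y)$ by multiplying the coefficient of $y^n$ by $(\beta)_{|n|}$. In two variables it is Appell's $F_4$. If $\sum C_nz^n=e^{-\Sigma z}\Psi(\alpha;c;z)$, in any number of variables, then the multinomial theorem gives
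\begin{equation}\label{laplace}
\sum_n(\beta)_{|n|}C_nw^n=(1+\Sigma w)^{-\beta}F_C\Bigl(\alpha,\beta;c;\frac w{1+\Sigma w}\Bigr).
\end{equation}

\begin{cor}\label{integral}
In Theorem \ref{series} assume also $\beta:=\rho_1+\rho_2+\rho_3\notin\Z_{\le0}$. Put $s_3=1-s_1-s_2$ and $w_i=-x_is_js_k/s_i$. For small $x$,
$$f(A;x)=\frac{\Gamma(\beta)\,x^\rho}{\prod_i\Gamma(-\nu_i)}\int\prod_is_i^{-\nu_i-1}\,(1+\Sigma w)^{-\beta}F_C\Bigl(A_{-+++},\beta;c;\frac w{1+\Sigma w}\Bigr)ds_1ds_2,$$
where the integral is over the compact twisted cycle regularizing the triangle $s_1,s_2,s_3>0$.
\end{cor}
\begin{proof}
On this cycle \eqref{laplace} converges uniformly for small $x$. Integrate term by term, using
$$\int\prod_i s_i^{-\nu_i-m_i-1}ds_1ds_2=\frac{\prod_i\Gamma(-\nu_i-m_i)}{\Gamma(\beta+|n|)},\qquad(-\nu_i)_{-m_i}=\frac{(-1)^{m_i}}{(1+\nu_i)_{m_i}}.$$
The result is the series of Theorem \ref{series}.
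\end{proof}

\section{Restriction of the solutions onto the plane $x_3=0$}
\begin{prp}\label{boundary}
Under the assumptions of Theorem \ref{series}, the restriction $h(x_1,x_2)$ of $x^{-\rho}f(A;x)$ to $x_3=0$ is
$$h=(1+x_1+x_2)^{\nu_3}F_4(-\nu_3,A_0-\nu_3;1+A_1,1+A_2;y_1,y_2),\qquad y_i=\frac{x_i}{1+x_1+x_2}.$$
Moreover $h(x_1,0)={}_2F_1(-\nu_2,-\nu_3;1+A_1;-x_1)$.
\end{prp}
\begin{proof}
Put $\vartheta_i=x_i\partial/\partial x_i$, so that $\theta_i=\vartheta_i-\vartheta_j-\vartheta_k$. By \eqref{euler},
$$E_1=4x_1\{x_3\theta_2(\theta_2-1)+x_2\theta_3(\theta_3-1)-\theta_2\theta_3\}-L_1^2+A_1^2 .$$
Writing $\Theta=\vartheta_1+\vartheta_2-\nu_3$, we get
$$\vartheta_1(\vartheta_1+A_1)h=x_1x_2\Theta(\Theta+1)h+x_1\Theta(\vartheta_2-\vartheta_1+\nu_2)h .$$
Setting $x_2=0$ gives the second assertion.

Write $h=\sum(-\nu_3)_{|n|}d_nx^n$ and $\phi=\sum d_nz^n$. The equation becomes
$$\delta_1(\delta_1+A_1)\phi=z_1(z_2+\delta_2-\delta_1+\nu_2)\phi .$$
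For $\psi=e^{z_1+z_2}\phi$ it reads
$$\delta_1(\delta_1+A_1)\psi=z_1(\delta_1+\delta_2+1+A_1+\nu_2)\psi .$$
Now $1+A_1+\nu_2=A_0-\nu_3$, and $E_2$ gives the same equation with 1 and 2 exchanged. So $\psi=\Psi(A_0-\nu_3;1+A_1,1+A_2;z)$, and \eqref{laplace} gives the first assertion.
\end{proof}

\part{The monodromy group of $Z_3(A)$}
In \S5, generators of the monodromy group are computed.\par\noindent
In \S6, we decide when $Z_3(A)$ is irreducible.\par\noindent
\S7 treats the differential Galois group.

\smallskip
The system is Fuchsian by \cite[Proposition 1.2]{EHKOSY}. Hence it is irreducible exactly when $\Mon(A)$ is, and its differential Galois group is the Zariski closure of $\Mon(A)$. We write $V=V(A)$ and $\e(a)=\exp(2\pi\sqrt{-1}\,a)$. A statement is said to hold {\it by continuity} if it holds for generic $A$ and extends to all $A$ by Proposition \ref{rank} (1).

\section{Generators of the monodromy group}
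\subsection{The monodromy of Appell's $F_4$}
The system satisfied by $F_4(a,b;c_1,c_2;y)$ has rank 4 for all parameters, and is non-singular on
$$Y=\{y\in\C^2:\ y_1y_2((1-y_1-y_2)^2-4y_1y_2)\ne0\}$$
(see \cite{HT}). Its two standard generators commute, and their symbols have no common non-trivial zero over $Y$. So, as in Proposition \ref{rank}, its monodromy is holomorphic in the parameters.

For $I=(i_1,i_2)\in\{0,1\}^2$ put $a^I=a+\sum_p i_p(1-c_p)$, define $b^I$ likewise, and put
$$c_p^I=c_p+2i_p(1-c_p),\qquad \varphi_I=y_1^{i_1(1-c_1)}y_2^{i_2(1-c_2)}F_4(a^I,b^I;c^I_1,c^I_2;y).$$
Let $r$ be the loop in the diagonal which runs from $(\frac18,\frac18)$ towards $(\frac14,\frac14)$, turns positively around it, and returns.

\begin{fct}[\cite{Go}; \cite{GM}, Theorem 1.1 and \S2.2]\label{F4}
$(1)$ $\pi_1(Y)$ is generated by $r$ and the two small loops around the axes.

$(2)$ If $a^I,b^I\notin\Z$ for all $I$, the monodromy is irreducible.

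$(3)$ Assume in addition that $c_1,c_2\notin\Z$ and $\lambda:=-\e(c_1+c_2-a-b)\ne1$. Continuation along $r$ multiplies
$$v=\sum_I\frac{\Gamma(1-c_1^I)\Gamma(1-c_2^I)}{\Gamma(1-a^I)\Gamma(1-b^I)}\varphi_I$$
by $\lambda$, and sends $\varphi_I$ to
$$\varphi_I-\e\Bigl(\frac{c_1+c_2-a-b}2\Bigr)\frac{\Gamma(c_1^I)\Gamma(c_2^I)}{\Gamma(a^I)\Gamma(b^I)}\,v .$$
\end{fct}
The last formula is the matrix $M_0$ of \cite{GM}, rewritten by the reflection formula for $\Gamma$.

\subsection{Loops in the $x$-space}
The map $t\mapsto x$ is a Galois covering of
$$U=\Bigl\{x\in\C^3:\ x_1x_2x_3\,(1+x_1+x_2+x_3-4x_1x_2x_3)\prod_{j<k}(1-4x_jx_k)\ne0\Bigr\}$$
by $\Omega\setminus\{t_1t_2t_3=0\}$. Its group is $(\Z/2)^2$, acting by even sign changes of the $t_i$, and it preserves $Z_3(A)$. So $\pi_1(U)$ acts on $V$. Let $G$ be its image. Then $\Mon(A)$ is normal in $G$, and $G/\Mon(A)$ is a quotient of $(\Z/2)^2$.

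As base point we use the contractible set where all $x_i$ are small with positive real part. There we take principal branches of the powers $x_i^{\rho_i}$. Let $T_i\in G$ be the continuation along a small loop around $x_i=0$. The elements $T_1,T_2,T_3$ commute. Put
$$Y_3=\{(x_1,x_2):\ x_1x_2(1+x_1+x_2)(1-4x_1x_2)\ne0\}.$$
The map $x\mapsto y$ of Proposition \ref{boundary} identifies $Y_3$ with $Y\setminus\{y_1+y_2=1\}$. The removed line is the line at infinity of the $x$-plane.

A loop in $Y_3$, together with a small constant $x_3$, is a loop in $U$. Adding the loop around $x_3=0$, we get a homomorphism $\pi_1(Y_3)\times\Z\to\pi_1(U)$. Let $\Pi_3$ be its image and $G_3$ the image of $\Pi_3$ in $G$. Let $R_3\in G_3$ be the element given by $r$. Define $Y_i,\Pi_i,G_i,R_i$ for $i=1,2$ by symmetry. Note that $T_i$ is central in $G_i$.

\begin{lmm}\label{pi1}
$\Pi_1,\Pi_2,\Pi_3$ generate $\pi_1(U)$.
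\end{lmm}
\begin{proof}
Let $Y'=Y_3\setminus\{(x_1-x_2)(1+2x_1)(1+2x_2)=0\}$, and let $U'$ be the part of $U$ lying over $Y'$. It is Zariski open, so $\pi_1(U')\to\pi_1(U)$ is onto. The projection $U'\to Y'$ is a fibre bundle, whose fibre is the $x_3$-line minus the four distinct points
$$0,\qquad\frac1{4x_1},\qquad\frac1{4x_2},\qquad-\frac{1+x_1+x_2}{1-4x_1x_2}.$$
Every loop in $Y'$ has a lift in $\Pi_3$. It remains to treat one fibre.

Take $x_1,x_2$ small, with arguments $\pi/4$ and $-\pi/4$. The group of the fibre is generated by the small loop around 0, two loops going out along the rays through $1/4x_1$ and $1/4x_2$ and around these points, and a loop in $|x_3|<2$ around the fourth point, which is near $-1$. Let $x_2$ tend to 0 along its ray. Then $1/4x_2$ recedes along its own ray, and the fourth point stays near $-1$. So the loops around $1/4x_1$ and around the fourth point remain in $U$, and they belong to $\Pi_2$. In the same way the loop around $1/4x_2$ belongs to $\Pi_1$.
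\end{proof}

\subsection{The action of the groups $G_i$}\label{faces}
Let $V_3^+$ be the representation of $\pi_1(Y_3)\times\Z$ on the functions
\begin{equation}\label{face}
\bigl(x_3(1+x_1+x_2)\bigr)^{\rho_3}y_1^{\rho_1}y_2^{\rho_2}\varphi(y),
\end{equation}
where $\varphi$ solves the system of $F_4(A_{-++-},A_{+++-};1+A_1,1+A_2;y)$. Define $V_3^-$ by changing the sign of $A_3$, and $V_1^\pm,V_2^\pm$ by symmetry. On $V_i^\pm$ the element $T_i$ is a scalar. By Fact \ref{F4} (3) and continuity, $R_i-1$ has rank at most 1 there, and $R_i$ has the eigenvalue $-\e(\pm A_i)$.

\begin{prp}\label{factors}
For generic $A$, the $f_\ep$ with $\ep_i=\pm$ span a $G_i$-module isomorphic to $V_i^\pm$. For every non-resonant $A$, the $V_i^\pm$ are irreducible, and they are the two composition factors of $V$ under $G_i$.
\end{prp}
\begin{proof}
Let $i=3$ and let $A$ be generic. The two spans are the eigenspaces of $T_3$, so they are stable under $G_3$. Take $f$ in the span with $\ep_3=+$; the other one is treated alike. Continue $x_3^{-\rho_3}f$ along a path in $Y_3$. It stays single-valued on a small punctured disc in $x_3$. Its Laurent coefficients of negative index vanish at the start of the path, hence along all of it. So taking the leading term in $x_3$ commutes with continuation. By Proposition \ref{boundary}, the leading terms of the four $f_\ep$ are the functions \eqref{face} with $\varphi=\varphi_I$. This proves the first assertion.

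By continuity, $V$ and $V_3^+\oplus V_3^-$ have the same character for every $A$, hence the same composition factors. Finally, the numbers $a^I,b^I$ are among the $A_{\pm\pm\pm\pm}$, so Fact \ref{F4} (2) applies when $A$ is non-resonant.
\end{proof}

The same argument applies along the $x_1$-axis, with the second formula of Proposition \ref{boundary}. Thus, for every $A$, the loops of $\C\setminus\{0,-1\}$ near this axis act on $V$ with the same composition factors as on a sum of four Gauss equations in $-x_1$, twisted by $x_1^{\rho_1}$. Their parameters are
\begin{equation}\label{gauss}
(a,b,c)=(-\nu_2,-\nu_3,1+A_1),\qquad\text{with}\quad c-a=A_0-\nu_3,\quad c-b=A_0-\nu_2,
\end{equation}
and those obtained by changing the signs of $A_2,A_3$. All four have $c-a-b=A_0$. Let $T_0\in G$ be given by such a loop around $x_1=-1$.

\begin{lmm}\label{traces}
The following hold for every $A$.

$(1)$ For $i=0,1,2,3$, the eigenvalues of $T_i$ are two numbers with ratio $\e(A_i)$, each taken four times. In particular, ${\rm tr}\,T_i=0$ if and only if $A_i$ is a half-integer.

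$(2)$ $G_i$ is generated by $T_1,T_2,T_3$ and $R_i$.

$(3)$ Every character $\chi:G\to\{\pm1\}$ satisfies $\chi(T_0T_1T_2T_3)=1$.
\end{lmm}
\begin{proof}
Assertion (1) is clear from the above for generic $A$, and holds by continuity.

By \eqref{face}, a meridian of the line at infinity of $Y_3$ acts on $V_3^\pm$ as $T_3^{-1}$. So it acts on $V$ as $T_3^{-1}$ for generic $A$, and by continuity for all $A$. Such a meridian normally generates the kernel of $\pi_1(Y_3)\to\pi_1(Y)$. Hence Fact \ref{F4} (1) gives (2).

The set $Y_3$ is the complement of four lines and a conic in $\mathbb P^2$. In $H_1(Y_3)$, the sum of the meridians of the four lines and twice that of the conic is zero. The meridians of the lines act as conjugates of $T_0,T_1,T_2,T_3^{-1}$. This gives (3).
\end{proof}

\subsection{Explicit expressions of the generators}
For generic $A$, let $\nu_i^\ep$ be $\nu_i$ evaluated at $(A_0,\ep_1A_1,\ep_2A_2,\ep_3A_3)$, and put
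$$v_i^\pm=\sum_{\ep:\ \ep_i=\pm}\frac{\Gamma(-\ep_jA_j)\Gamma(-\ep_kA_k)}{\Gamma(1+\nu_i^\ep)\Gamma(1+\nu_i^\ep-A_0)}\,f_\ep .$$
Define a symplectic form on $V$ by
$$\langle f_\ep,f_{-\ep}\rangle=\ep_1\ep_2\ep_3A_1A_2A_3,\qquad\langle f_\ep,f_{\ep'}\rangle=0\quad(\ep'\ne-\ep).$$

\begin{thm}\label{mono}
For every $A$, the group $G$ is generated by $T_i,R_i$ $(i=1,2,3)$. For generic $A$,
\begin{align*}
T_if_\ep&=\e\Bigl(\frac{1-A_0+\ep_iA_i}2\Bigr)f_\ep,\\
R_if&=f+\frac{\e(A_i/2)}{A_i}\langle f,v_i^-\rangle v_i^+-\frac{\e(-A_i/2)}{A_i}\langle f,v_i^+\rangle v_i^- .
\end{align*}
The $R_i$ preserve the form, and the $T_i$ multiply it by $\e(-A_0)$.
\end{thm}
\begin{proof}
The first assertion follows from Lemmas \ref{pi1} and \ref{traces} (2). The statements on $T_i$ are clear. Since $\nu_i^\ep+\nu_i^{-\ep}=A_0-1$, we have $\langle f_\ep,v_i^{\ep_i}\rangle=0$ and
$$\langle f_\ep,v_i^{-\ep_i}\rangle=\ep_iA_i\,\frac{\Gamma(1+\ep_jA_j)\Gamma(1+\ep_kA_k)}{\Gamma(-\nu_i^\ep)\Gamma(A_0-\nu_i^\ep)} .$$
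By Proposition \ref{factors}, the formula for $R_i$ is therefore Fact \ref{F4} (3) with $c_1+c_2-a-b=1+\ep_iA_i$. That fact also gives $R_iv_i^\pm=-\e(\pm A_i)v_i^\pm\ne v_i^\pm$. So $\langle v_i^+,v_i^-\rangle\ne0$. Thus $R_i$ has determinant 1 on the non-degenerate plane spanned by $v_i^\pm$, and is the identity on its orthogonal complement. Hence it preserves the form.
\end{proof}

By continuity, for every $A$ and $i=1,2,3$, the element $T_i$ satisfies a quadratic equation, $R_i$ has the eigenvalues $-\e(\pm A_i)$ and 1 (six times), and
\begin{equation}\label{Rrel}
{\rm rank}(R_i-1)\le2,\qquad (R_i+\e(A_0)T_i^2)(R_i-1)=0 .
\end{equation}

\section{Irreducibility of $Z_3(A)$}
\begin{thm}\label{irred}
$Z_3(A)$ is irreducible if and only if $A$ is non-resonant and at most one of $A_1,A_2,A_3$ is a half-integer.
\end{thm}

For example, Zagier's system is the case $A_1=A_2=A_3=A_0-1$. It is resonant, since $A_{++--}=1$.

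\subsection{Proof of the sufficiency}
\begin{lmm}\label{Girred}
Let $A$ be non-resonant. Then $T_j$ is not a scalar on $V_i^\pm$ for $j\ne i$, and $G$ acts irreducibly on $V$.
\end{lmm}
\begin{proof}
Suppose $T_j$ is a scalar on $V_i^\pm$, as $T_i$ is. The element $T_k$ satisfies a quadratic equation, so it has an eigenspace of dimension at least 2 in $V_i^\pm$. As $R_i-1$ has rank at most 1 there, this eigenspace contains a non-zero vector fixed by $R_i$. By Lemma \ref{traces} (2) that vector spans a $G_i$-stable line, contrary to Proposition \ref{factors}.

Now let $W$ be a non-zero proper $G$-stable subspace of $V$. As a $G_3$-module it is one of $V_3^\pm$, so $T_3$ is a scalar on $W$. As a $G_1$-module it is one of $V_1^\pm$, so $T_3$ is not a scalar on $W$. This is a contradiction.
\end{proof}

Suppose that $A$ is non-resonant and that $\Mon(A)$ is reducible. Since $\Mon(A)$ is normal in $G$, it acts semisimply, so its commutant has dimension greater than 1. The group $G/\Mon(A)$ acts on this commutant by conjugation, and fixes only the scalars. Hence there are $J\ne0$ and a non-trivial character $\chi$ of $G/\Mon(A)$ with $gJg^{-1}=\chi(g)J$ for all $g\in G$.

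The kernel of $J$ is $G$-stable, so $J$ is invertible. Therefore ${\rm tr}\,g=0$ whenever $\chi(g)=-1$. Now $\chi$ is the monodromy character of one of the functions $t_i=(4x_jx_k)^{-1/2}$, so $\chi(T_j)=\chi(T_k)=-1$. By Lemma \ref{traces} (1), both $A_j$ and $A_k$ are half-integers. \qed

\subsection{Proof of the necessity}
Suppose that $V(A)$ is irreducible. We derive a contradiction in each of two cases.

\medskip\noindent
\underline{Case 1}: $A$ is resonant. Using $A_\ep+A_{-\ep}=1$ and sign changes of $A_1,A_2,A_3$, we may assume $A_{-+++}\in\Z$. By Corollary \ref{lattice} we may then assume $A_{-+++}=0$.

On this hyperplane $\nu_i=A_i$, so Theorem \ref{series} applies on a dense subset of it. There $\Psi=1$. By the proof of that theorem, $(M_1-A_1)f=0$, and so $S_1^-f=0$. The determinant of $S_1^-:V(A)\to V(A')$ is holomorphic in $A$, hence vanishes on the whole hyperplane. By Proposition \ref{shift}, the kernel of $S_1^-$ is then a non-zero proper invariant subspace.

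\medskip\noindent
\underline{Case 2}: two of $A_1,A_2,A_3$, say $A_1$ and $A_2$, are half-integers. By Corollary \ref{lattice} we may assume $A_1=A_2=\frac12$, after changing $A_0$ by an integer. By Remark \ref{sym}, both $S_1^+$ and $S_2^+$ map $V(A)$ to the same space $V(A_0-1,\frac12,\frac12,A_3)$. These two maps are linearly independent by Proposition \ref{rank} (2). This contradicts Schur's lemma. \qed

\section{The differential Galois group of $Z_3(A)$}
\begin{thm}\label{galois}
The Zariski closure of $\Mon(A)$ contains a conjugate of $Sp_8$ if and only if $A$ is non-resonant and at most one of $A_0,A_1,A_2,A_3$ is a half-integer. In that case it lies between $Sp_8$ and $\C^\times Sp_8$, in a suitable basis.
\end{thm}

We use Clifford theory, in the way familiar from the study of hypergeometric groups in \cite{BH,Ka}.

\subsection{Three lemmas}
In this subsection $A$ is non-resonant.

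\begin{lmm}\label{form}
$G$ preserves a symplectic form up to scalars.
\end{lmm}
\begin{proof}
Consider alternating forms which are preserved by the $R_i$ and multiplied by $\e(-A_0)$ by the $T_i$. These are linear conditions, holomorphic in $A$. They have a non-zero solution for generic $A$ by Theorem \ref{mono}, hence for all $A$. The radical of such a form is $G$-stable, so it is zero by Lemma \ref{Girred}.
\end{proof}

\begin{lmm}\label{infinite}
$G$ is infinite modulo scalars. In particular, an irreducible $Z_3(A)$ never has finite monodromy.
\end{lmm}
\begin{proof}
Suppose $G$ is finite modulo scalars. By Lemma \ref{traces} (1), all $A_i$ are rational. The Gauss equation \eqref{gauss} is irreducible, since $a,b,c-a,c-b\notin\Z$. Its monodromy is finite modulo scalars and the determinants are roots of unity, so it is finite. By \cite[Theorem 4.8]{BH}, the pairs $\{\e(a),\e(b)\}$ and $\{1,\e(c)\}$ then interlace on the unit circle. This means
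$$\sin\pi a\,\sin\pi b\,\sin\pi(c-a)\,\sin\pi(c-b)<0 .$$
With $\kappa_i=\sin\pi\nu_i\,\sin\pi(\nu_i-A_0)$, the inequality reads $\kappa_2\kappa_3<0$. The other two axes give $\kappa_3\kappa_1<0$ and $\kappa_1\kappa_2<0$. Three real numbers cannot have pairwise opposite signs.
\end{proof}

\begin{lmm}\label{plane}
Let $i\in\{1,2,3\}$, and assume $A_i$ is not a half-integer. Then $P_i:=(R_i-1)V$ has dimension $2$, and $R_i$ is not a scalar on $P_i$.
\end{lmm}
\begin{proof}
The eigenvalues $-\e(\pm A_i)$ differ from 1. By \eqref{Rrel}, $P_i$ is therefore a plane on which $R_i$ has these eigenvalues. They are distinct unless $A_i\in\Z$.

Let $A_i\in\Z$. Then $T_i$ has a single eigenvalue, and it is not a scalar by Lemma \ref{Girred}. So $K=\e(A_0)T_i^2-1$ is a non-zero nilpotent operator commuting with $G_i$. By Proposition \ref{factors}, $V/\ker K$ is one of $V_i^\pm$, and $R_i$ has the eigenvalue $-1$ on it. Hence $P_i\not\subset\ker K$. By \eqref{Rrel}, $R_i=-1-K$ on $P_i$, and this is not a scalar.
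\end{proof}

\subsection{Proof of the sufficiency}
Let $H$ be the identity component of the Zariski closure of $G$. It is also that of $\Mon(A)$, which has finite index in $G$. It is normalized by the irreducible group $G$, so it acts semisimply. By Lemma \ref{form}, it suffices to show that $H\supset Sp_8$.

\medskip\noindent
\underline{Step 1}: $V$ is isotypic under $H$.

Otherwise $G$ permutes transitively 2, 4 or 8 isotypic components. If these are eight lines, the symplectic form pairs each of them with exactly one other, and we group them into four planes. So in all cases $V$ is a direct sum of 2 or 4 blocks, each stable under $H$ and of dimension at least 2, and $G$ permutes the blocks transitively.

We claim that $R_i$ preserves every block. If $A_i$ is a half-integer, then $R_i$ is unipotent and lies in $H$. If not, suppose $R_iW=W'$ for two different blocks. Then $R_i-1$ is injective on $W$ and on $W'$, so
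$$P_i=(R_i-1)W=(R_i-1)W' .$$
Thus $P_i$ projects onto $W$ and lies in $W'\oplus R_iW'$, which forces $R_iW'=W$. On $W\oplus W'$ the operator $R_i$ is then conjugate to $-R_i$. It fixes a plane there, so it is $-1$ on another plane, which must be $P_i$. This contradicts Lemma \ref{plane} and proves the claim.

By Theorem \ref{mono}, the group of permutations of the blocks is generated by the commuting elements $T_1,T_2,T_3$. Being abelian and transitive, it acts freely and has order 2 or 4. Take a character $\chi$ of it of order 2. We have $\chi(T_i)=-1$ for some $i$, hence for at least two $i\in\{0,1,2,3\}$ by Lemma \ref{traces} (3). These $T_i$ move every block, so they have trace zero. By Lemma \ref{traces} (1), two of the $A_i$ are half-integers, contrary to the assumption.

\medskip\noindent
\underline{Step 2}: $V$ is irreducible under $H$.

Fix $R=R_i$ with $A_i$ not a half-integer. Its fixed space has dimension 6. We use the following observation.

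\smallskip
$(*)$ If $a\in GL_2$ is not a scalar and $b\in GL_4$, then the fixed space of $a\otimes b$ has dimension at most 4.

\smallskip\noindent
Indeed, if $e$ is not an eigenvector of $a$, the fixed space meets $e\otimes\C^4$ trivially. It follows that $R$ is not of the form $a\otimes b$ for any decomposition $V=\C^2\otimes\C^4$. For $a$ would be a scalar, say 1; then $b-1$ would have rank 1, and $R$ would be a scalar on $P_i$.

By Step 1 and Clifford's theorem, $V=W\otimes W'$, where $H$ acts irreducibly on $W$ and trivially on $W'$, and every element of $G$ is a tensor product of two operators. Lemma \ref{infinite} excludes $\dim W=1$, and we have just excluded $\dim W=2$ and $4$. So $\dim W=8$.

\medskip\noindent
\underline{Step 3}: $H\supset Sp_8$.

The derived Lie algebra $\mathfrak g$ of $H$ is a semisimple irreducible subalgebra of $\mathfrak{sp}_8$, normalized by $R$. The simple algebras with an irreducible representation of dimension 8 are $\mathfrak{sl}_2,\mathfrak{sl}_3,\mathfrak{so}_7,\mathfrak{so}_8,\mathfrak{sl}_8,\mathfrak{sp}_8$, and only the first and the last act symplectically. A product $\C^2\otimes\C^4$ is symplectic only if $\C^4$ is orthogonal. So $\mathfrak g$ is $\mathfrak{sp}_8$, or $\mathfrak{sl}_2$ acting on ${\rm Sym}^7\C^2$, or $\mathfrak{sl}_2^{\oplus3}$ acting on $(\C^2)^{\otimes3}$.

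In the second case every non-zero element of $\mathfrak g$ has rank at least 7, whereas $RXR^{-1}-X$ has rank at most 4 for every $X$. So $R$ commutes with $\mathfrak g$ and is a scalar, which is false.

In the third case $R$ permutes the three simple ideals. If it preserved one of them, it would be of the form $a\otimes b$, which was excluded in Step 2. So it permutes them cyclically. Then $R^3=a_1\otimes a_2\otimes a_3$, and each $a_p$ is a scalar by $(*)$. After a suitable identification of the three factors, $R$ is thus a scalar multiple of their cyclic permutation. Its eigenspaces then have dimensions $4,2,2$, which is again false.

Hence $\mathfrak g=\mathfrak{sp}_8$. \qed

\subsection{Proof of the necessity}
Suppose that the closure contains a conjugate of $Sp_8$. Then every subgroup of finite index of $\Mon(A)$ is irreducible. By Theorem \ref{irred} and symmetry, it remains to exclude the case where $A_0$ and $A_3$ are both half-integers.

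By Corollary \ref{lattice} we may assume $A_0=A_3=\frac12$, after changing $A_1$ by an integer. By Proposition \ref{shift} and Remark \ref{sym}, $S_3^+$ maps $V(A)$ to
$$V(-\tfrac12,A_1,A_2,-\tfrac12)=D^{-1/2}V(A).$$
So $D^{1/2}S_3^+$ is an endomorphism of $V(A)$ commuting with a subgroup of index at most 2 of $\Mon(A)$. It is not a scalar, by Proposition \ref{rank} (2). This contradicts Schur's lemma. \qed

\end{document}
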